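\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\E}{\mathcal E}

\title{The zigzag construction from a single recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
W\"arn's zigzag construction presents the pullbacks of a homotopy pushout square
as sequential colimits, in which each step is a pushout of an iterated join.
We prove both parts of this description, in full generality, from one recursion
and without auxiliary lemmas. The description of the steps receives a different
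and shorter proof. The proof of convergence takes one paragraph, but it is a
condensation of W\"arn's argument and rests on the same facts.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be obtained by gluing two spaces $B$ and $C$ along a third space $A$,
as in the homotopy pushout square
\begin{equation}\label{base}
\begin{tikzcd}
A \arrow[r] \arrow[d] & C \arrow[d]\\
B \arrow[r] & D.
\arrow[ul, phantom, "\ulcorner", very near start]
\end{tikzcd}
\end{equation}
Regard a point of $A$ as an edge from a point of $B$ to a point of $C$.
One expects a path in $D$ to be a walk along such edges, where crossing an edge
and at once returning counts as standing still.
W\"arn~\cite{warn} made this precise with his \emph{zigzag construction}.
His result has two parts. The first is a convergence theorem
\cite[Theorem~3.6]{warn}, which exhibits $B\times_D C$, and more general pullbacks,
as colimits of explicit sequences. The second
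\cite[Lemma~3.7 and Construction~3.8]{warn} identifies the steps of these sequences:
step $n$ attaches the walks of length $n$ along those which turn back somewhere.

The construction has a precursor in James's model of
$\Omega\Sigma X$~\cite{james}, particularly in the form due to
Brunerie~\cite{brunerie}. The universal property of path spaces of pushouts was
found by Kraus and von Raumer~\cite{kvr}.
\v{S}t\v{e}pan\v{c}\'ik~\cite{stepancik} has formalised a type-theoretic proof of
convergence, with all coherences made explicit. The shortest earlier proof we know
is the diagrammatic one in~\cite{warn}, in a style which W\"arn credits to
Sattler~\cite{talk}. The device of enforcing two conditions alternately and passing
to the colimit is older. It belongs to Kelly's theory of transfinite
constructions~\cite{kelly}, and Garner and Lack~\cite{gl}, for example, use it to
intersect reflective subcategories.

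In this paper we write the construction as one recursion on pushout squares with
a fixed last corner. For convergence, we then treat three faces of a cube by the
same argument: each has the desired property infinitely often, and each property
passes to sequential colimits. For the steps, we first compose two pushout squares
and only then pull back. This removes the lemma on cogap maps of composite squares
\cite[Lemma~2.9]{warn}, the intermediate cogap map through which W\"arn's proof
passes, and one of its two uses of universality.

The gain is unequal between the two parts. The second is the longer one
in~\cite{warn}, and there we remove steps from the argument. For the convergence
theorem taken alone, we fall short of an essentially simpler proof. Ours is shorter
and more uniform, but its ingredients are W\"arn's: pasting, interchange of colimits,
passage to subsequences, universality of sequential colimits, and descent.

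\subsection*{Outline}
\begin{itemize}
\item Section~\ref{prelim} lists the hypotheses and the general facts we use.
\item Section~\ref{zigzag} gives the construction and both proofs.
No result of~\cite{warn} is assumed.
\item Section~\ref{outlook} discusses what room remains for simplification.
\end{itemize}

\section{Preliminaries}\label{prelim}

Throughout, $\E$ is an $\infty$-category with pullbacks, pushouts and sequential
colimits, and \eqref{base} is a pushout square in $\E$. Diagrams are understood to
come with their homotopies. The \emph{gap map} of a square is the canonical map from
its first corner to the pullback of the other three.

We use the following standard facts about colimits~\cite{htt}.
If the first of two adjacent squares is a pushout, then the second is a pushout
exactly when their composite is; this is \emph{pasting}.
Colimits commute with colimits.
A sequence has the same colimit as any of its infinite subsequences, and the colimit
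of a constant sequence is its value.

\subsection*{Cubes and descent}
By a \emph{cube} we mean a commutative square, called the \emph{top face},
together with a map of squares to \eqref{base}. A cube has four \emph{side faces},
one over each edge of \eqref{base}. Cubes form an $\infty$-category in which
sequential colimits are computed corner by corner.
Descent for \eqref{base} is the following condition, which for spaces is one of
Mather's cube theorems~\cite{mather}.
\begin{itemize}
\item[(D)] If the top face of a cube is a pushout and its faces over $A\to B$ and
$A\to C$ are pullbacks, then its other two side faces are pullbacks.
\end{itemize}

\subsection*{Universality}
We need universality only for the two base change functors
$-\times_B A\colon \E/B\to\E/A$ and $-\times_C A\colon \E/C\to\E/A$.
\begin{itemize}
\item[(S)] Both functors preserve sequential colimits.
\item[(P)] Both functors preserve pushouts.
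\end{itemize}
These hold when colimits of the relevant shape are universal. Indeed, if $Y$ is the
colimit of objects $Y_i$ over $V\in\{B,C\}$, then $Y_i\times_V A$ is the pullback of
$Y_i\to Y$ along $Y\times_V A\to Y$.
Thus (D), (S) and (P) all hold in the setting of~\cite{warn}, where pushouts satisfy
descent and both kinds of colimit are universal.

\begin{definition}
The \emph{fibrewise join} of maps $U\to Z$ and $W\to Z$ is the induced map
$U\sqcup^{U\times_Z W}W\to Z$.
\end{definition}

\section{The zigzag construction}\label{zigzag}

Fix a span $Q_0\leftarrow P_0\to R_0$ over $B\leftarrow A\to C$, and let $S$ be its
pushout, an object over $D$. Put $V_n\coloneqq B$ for $n$ even and $V_n\coloneqq C$
for $n$ odd.

\begin{construction}\label{recursion}
Let $X_0\coloneqq Q_0$ and $X_{-1}\coloneqq R_0$. Stage $n\ge 0$ is a span
$X_n\leftarrow P_n\to X_{n-1}$ over $V_n\leftarrow A\to V_{n-1}$ with pushout $S$.
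Given stage $n$, put
\[
P_{n+1}\coloneqq X_n\times_{V_n}A,
\qquad
X_{n+1}\coloneqq X_{n-1}\sqcup^{P_n}P_{n+1},
\]
where $P_n\to P_{n+1}$ is the gap map and the pushout is formed over
$V_{n-1}=V_{n+1}$. This cuts the pushout square of stage $n$ in two:
\[
\begin{tikzcd}
P_n \arrow[r] \arrow[d] & P_{n+1} \arrow[r] \arrow[d] & X_n \arrow[d]\\
X_{n-1} \arrow[r] & X_{n+1} \arrow[r]
\arrow[ul, phantom, "\ulcorner", very near start] & S.
\end{tikzcd}
\]
The right square is a pushout by pasting, so its span is a valid stage $n+1$.

Maps out of a pushout square correspond to maps out of its span. The stages therefore
form a sequence of cubes $K_0\to K_1\to\cdots$, where $K_n\to K_{n+1}$ is the identity
on $X_n$ and on $S$.
\end{construction}

Write $Q_n$ for whichever of $X_n$, $X_{n-1}$ has even index, and $R_n$ for the other.
Then $Q_n\leftarrow P_n\to R_n$ is precisely the sequence of spans of
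\cite[Construction~3.4]{warn}. Let $Q_\infty\leftarrow P_\infty\to R_\infty$ be its
colimit. The colimit $K_\infty$ of the cubes $K_n$ is then
\[
\begin{tikzcd}[row sep=small, column sep=small]
P_\infty \arrow[rr] \arrow[dr] \arrow[dd] && R_\infty \arrow[dr] \arrow[dd]\\
& Q_\infty \arrow[rr, crossing over] && S \arrow[dd]\\
A \arrow[rr] \arrow[dr] && C \arrow[dr]\\
& B \arrow[rr] \arrow[from=uu, crossing over] && D.
\end{tikzcd}
\]

\begin{theorem}[{W\"arn \cite[Theorem~3.6]{warn}}]\label{main}
Assume \textup{(D)} and \textup{(S)}. Then the top face of $K_\infty$ is a pushout
and its four side faces are pullbacks. Consequently
\[
Q_\infty\simeq S\times_D B,\qquad
R_\infty\simeq S\times_D C,\qquad
P_\infty\simeq S\times_D A.
\]
\end{theorem}
\begin{proof}
Consider the three premises of (D): the top face is a pushout, the face over $A\to B$
is a pullback, and the face over $A\to C$ is a pullback. Each passes to sequential
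colimits of cubes, the first because colimits commute and the others by (S).
By construction, $K_n$ satisfies the first for all $n$, the second for odd $n$, and
the third for even $n>0$. Being the colimit of each of these subsequences, $K_\infty$
satisfies all three. Now apply (D).
\end{proof}

\begin{remark}\label{necessary}
Condition (D) is itself a special case of the conclusion. If $K_0$ satisfies the three
premises of (D), then by induction every gap map $P_n\to P_{n+1}$, and hence every map
$K_n\to K_{n+1}$, is an equivalence. So $K_\infty\simeq K_0$, and the conclusion says
that all side faces of $K_0$ are pullbacks.
\end{remark}

We turn to the individual steps. If $Y$ is an object over $A$, we regard
$Y\times_{V_n}A$ as an object over $A$ by the second projection.
The graph of $Y\to A$ is then a map $Y\to Y\times_{V_n}A$ over $A$. It is the unit of
the adjunction between composition with $A\to V_n$ and base change.

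\begin{construction}\label{cells}
We define maps $j_n\colon J_n\to Z_n$ over $A$ for $n\ge1$. Let $j_1$ be $P_0\to P_1$,
and let $j_{n+1}$ be the map
\[
J_{n+1}\coloneqq Z_n\sqcup^{J_n}(J_n\times_{V_n}A)
\longrightarrow Z_n\times_{V_n}A\eqqcolon Z_{n+1}
\]
induced by the naturality square of the unit at $j_n$.
\end{construction}

\begin{theorem}[{W\"arn \cite[Lemma~3.7 and Construction~3.8]{warn}}]\label{steps}
Assume \textup{(P)}, and suppose that the gap map $P_0\to R_0\times_C A$ is an
equivalence. Then for each $n\ge1$:
\begin{enumerate}
\item[(i)] the maps $P_{n-1}\to P_n$ and $X_{n-2}\to X_n$ are pushouts of $j_n$;
\item[(ii)] $j_n$ is the fibrewise join of a pullback of $j_1$ and of pullbacks of the
diagonals $A\to A\times_{V_i}A$ for $1\le i<n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Write $p$ for $P_{n-1}\to P_n$, write $x$ for $X_{n-2}\to X_n$, and let a prime
denote the functor $-\times_{V_n}A$. We view squares as maps of arrows.
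Suppose we have a pushout square $j_n\to p$ over $A$; for $n=1$ we take the identity.
Composing it with the square $p\to x$ which defines $X_n$ gives a pushout square
$j_n\to x$ over $V_n$. By (P), its base change $j_n'\to x'$ is a pushout square too.

We have $X_n'=P_{n+1}$ and $X_{n-2}'\simeq P_{n-1}$, the latter by construction if
$n\ge2$ and by assumption if $n=1$. Under these identifications, the transpose
$p\to x'$ of $p\to x$ consists of the identity of $P_{n-1}$ and the gap map
$P_n\to P_{n+1}$. The composites $j_n\to p\to x'$ and $j_n\to j_n'\to x'$ agree, since
both are the transpose of $j_n\to x$. Inserting the pushout $J_{n+1}$ therefore gives
a commutative diagram over $A$:
\[
\begin{tikzcd}
J_n \arrow[r] \arrow[d, "j_n"'] & J_n' \arrow[r] \arrow[d] & P_{n-1} \arrow[d]\\
Z_n \arrow[r] & J_{n+1} \arrow[r] \arrow[d, "j_{n+1}"']
\arrow[ul, phantom, "\ulcorner", very near start] & P_n \arrow[d]\\
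& Z_{n+1} \arrow[r] & P_{n+1}.
\end{tikzcd}
\]
The horizontal rectangle is the pushout $j_n\to p$, so the upper right square is a
pushout. The vertical rectangle is the pushout $j_n'\to x'$, so the bottom square is a
pushout. This is the square needed for $n+1$.

(ii) The map $j_n'$ is the pullback of $j_n$ along the projection $Z_{n+1}\to Z_n$.
The unit $Z_n\to Z_{n+1}$ is a section of that projection, so
$Z_n\times_{Z_{n+1}}J_n'\simeq J_n$. Hence $j_{n+1}$ is the fibrewise join of $j_n'$ and
the unit. The unit, being a graph, is a pullback of the diagonal
$A\to A\times_{V_n}A$. Finally $-\times_{V_n}A$ preserves fibrewise joins by (P), and
the claim follows by induction.
\end{proof}

\begin{example}
In spaces, start from $B\leftarrow\emptyset\to\emptyset$, so that $S=B$ and $X_1=A$.
By Theorem~\ref{main}, $B\times_D C$ is the colimit of $X_1\to X_3\to X_5\to\cdots$.
Here $Z_n=A\times_C A\times_B\cdots$, with $n$ factors, is the space of walks of length
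$n$ starting in $B$. Since $J_1$ is empty, $j_n$ is a join of $n-1$ pullbacks of
diagonals, one for each vertex at which a walk can turn back. Theorem~\ref{steps} thus
gives the picture described in the introduction.
\end{example}

\section{Outlook}\label{outlook}

The proof of Theorem~\ref{main} checks three properties of $K_\infty$ and applies
descent once. Those properties are part of the conclusion, and descent is a special
case of it by Remark~\ref{necessary}. This suggests that little is left to remove,
although it does not rule out a better proof by another route.

Our arguments are diagrammatic, and we have not formalised them. It would be
interesting to know whether carrying $S$ through the recursion reduces the coherence
data met in~\cite{stepancik}, and whether the proof of Theorem~\ref{steps} remains
short in a proof assistant.

\end{document}
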